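\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{e(m,n)}
\newcommand{\tth}{\tilde\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the distance approximation for random multitype
intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Reinert approximated the distance between two vertices of a random
multitype intersection graph by a defective mixture of Gumbel distributions,
and bounded the error. We give a short, self-contained proof of their bounds.
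Each node found while exploring the graph is replaced by a fresh one, so that
the exploration is exactly a pair of independent branching processes. The
effect of the replacements is then bounded by symmetry.
\end{abstract}

\section{Introduction}\label{intro}

Many networks record shared membership: two people are linked because they
belong to the same club, or have written a paper together. Random intersection
graphs are a basic model for such networks. There are $n$ vertices and $m$
objects, some vertex--object pairs are joined at random, and two vertices are
adjacent if they are joined to a common object. In the multitype model, the
probability of joining a pair depends on the types of its two members.

Barbour and Reinert~\cite{BR} showed that the distance $D$ between two given
vertices $A$ and $B$ satisfies
\[
  \PP[D>d]\ \approx\ \EE\exp\{-\kappa n^{-1}\tau^dW^AW^B\},
\]
where $\tau$ is the growth rate of an associated branching process, $W^A$ and
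$W^B$ are independent martingale limits, and $\kappa$ is a constant. Their main
results, Theorem~6.2 and Corollary~6.4 of~\cite{BR}, bound the error in this
approximation and in the corresponding one for $\PP[D=\infty]$. The proof
follows a pattern also used for the configuration model~\cite{HHM}, for small
worlds~\cite{BR06} and for rank one inhomogeneous graphs~\cite{EHH}. The
neighbourhoods of $A$ and $B$ are coupled to branching processes, the
discrepancy is estimated, and the chance that the neighbourhoods meet is
approximated. In~\cite{BR}, this takes covariance bounds for vertices and for
objects, a count of the `ghosts' created by repeated labels, a Stein--Chen
approximation and a truncation. For weighted Erd\H{o}s--R\'enyi graphs with one
type, limit theorems of the same form have since been proved by counting paths,
using either the method of moments~\cite{DSS} or a conditional Stein--Chen
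argument~\cite{MM}. We know of no other proof of the bounds in~\cite{BR}.

In this paper, we prove both results without comparing the size of a
neighbourhood with that of a branching process, and without Poisson
approximation. Whenever the exploration finds a node, we add a new node of the
same type to the unexplored part of the graph. The exploration is then a
branching process, and the probability of finding no connection is an explicit
product. A new node can only matter if it lies on a short path from $A$ to $B$.
Such a path has at most $d$ nodes of any one type, so that, by symmetry, each
replacement changes $\PP[D>d]$ by at most $d$ divided by the number of nodes of
its type. The total error is thus bounded by a first moment. After the mean
matrix has been made symmetric, the same first moment also bounds the
fluctuations of the branching process, for vertices and objects at once.

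Several of the ingredients are familiar. Adding fictitious vertices is the
usual way to dominate an exploration by a branching process; see
\cite[Chapter~2]{Durrett}. Symmetry is used in~\cite{BKS} to bound the chance
that a given edge lies on a geodesic. The martingale expansion in
Lemma~\ref{growth} is classical, and appears in \cite[Section~3]{BR}; the
symmetrized matrix is used for another purpose in \cite[Section~7]{BR}. Our
contribution is to combine the first two ideas in Proposition~\ref{replace},
and to reduce the rest of the argument to a single estimate. No result from
these papers is assumed.

The paper is organized as follows. Section~\ref{graph} compares the graph with
two branching processes, and Section~\ref{counting} gives the estimates that we
need for them. The main results, Theorem~\ref{main} and Corollary~\ref{gumbel},
are stated and proved in Section~\ref{distances}.

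\section{The graph and its branching process}\label{graph}

There are $n_k\ge2$ vertices of type $k$, $1\le k\le K$, and $m_j\ge2$ objects
of type $j$, $1\le j\le J$, with totals $n$ and $m$. Each vertex of type $k$ is
joined to each object of type $j$ with probability $p_{kj}$, independently for
all pairs. We fix distinct vertices $A$ and $B$, of types $k_1$ and $k_2$.
Their distance $D\le\infty$ in the intersection graph is half their distance in
this bipartite graph.

We call both vertices and objects \emph{nodes}; they form the two \emph{sides}
of the graph. The letters $a$ and $b$ run over all $K+J$ types. We write $N_a$
for the number of nodes of type $a$, and $p_{ab}=p_{ba}$ for the edge
probabilities, with $p_{ab}=0$ if $a$ and $b$ are on the same side. A node used
as a subscript stands for its type.

In the associated branching process, an individual of type $a$ has
$\mathrm{Bi}(N_b,p_{ab})$ children of type $b$, independently for each $b$. Let
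$Z_b(t)$ be the number of individuals of type $b$ in generation $t$. Let
$\PP_a$ and $\EE_a$ refer to a single ancestor of type $a$, and set
\[
  \eps_a(t)\ :=\ \sum_b \frac{\EE_aZ_b(t)}{N_b}.
\]
Take two independent such processes, with ancestors of types $k_1$ and $k_2$,
and write $\cA(t)$ and $\cB(t)$ for their $t$-th generations. Define
\begin{equation}\label{PiLambda}
  \Pi_d:=\prod_{i=1}^d\prod_{x\in\cA(i)}\prod_{y\in\cB(i-1)}(1-p_{xy}),
  \qquad
  \Lambda_d:=\sum_{i=1}^d\sum_{x\in\cA(i)}\sum_{y\in\cB(i-1)}p_{xy}.
\end{equation}
The next proposition is all that we need to know about the graph.

\begin{proposition}\label{replace}
For every $d\ge1$,
\[
  0\ \le\ \PP[D>d]-\EE\Pi_d\ \le\
  d\sum_{t=0}^d\{\eps_{k_1}(t)+\eps_{k_2}(t)\}.
\]
\end{proposition}

\begin{proof}
Fix $d$. Let $\cA$ and $\cB$ be disjoint finite sets of nodes, called
\emph{terminals}, in which each $x$ has a type and an integer \emph{height}
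$|x|\ge0$. Add a \emph{pool} of $N_b$ further nodes of each type $b$, and join
each pair of nodes $x,y$ independently with probability $p_{xy}$. A \emph{link}
is a path from some $x\in\cA$ to some $y\in\cB$, of length at most
$2d-|x|-|y|$, whose interior nodes all belong to the pool. For a subset $S$ of
the pool, let $F_S(\cA,\cB)$ be the probability that no link avoids $S$. Then
$F:=F_\emptyset$ is the probability that there is no link at all.

\medskip\noindent
\emph{Refilling the pool.} We claim that
\begin{equation}\label{refill}
  0\ \le\ F_S(\cA,\cB)-F(\cA,\cB)\ \le\ d\sum_{z\in S}1/N_z.
\end{equation}
If there are any links, choose one uniformly at random. Its interior has at
most $2d-1$ nodes, which alternate between the sides, and so has at most $d$ of
any one type. Pool nodes of the same type are exchangeable, so a given pool
node $z$ lies on the chosen link with probability at most $d/N_z$. The
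difference in~\eqref{refill} is the probability that there are links and that
all of them meet $S$. In that event the chosen link meets $S$, which proves the
claim.

\medskip\noindent
\emph{Replacing a terminal by its children.} Let $x$ have the least height
in~$\cA$, and reveal the edges at $x$. The set $S$ of its neighbours in the
pool has the offspring distribution of the branching process. Independently
of~$S$, no edge at $x$ is itself a link with probability
\[
  \pi\ :=\ \prod_{y\in\cB\colon |x|+|y|<2d}(1-p_{xy}).
\]
Suppose that this event occurs. Discard $x$, and move the nodes of $S$ from the
pool to $\cA$, giving them height $|x|+1$. This does not change whether there
is a link. Indeed, an old link that avoids $S$ cannot start at $x$, and so
remains a link. An old link that meets $S$ starts at height at least $|x|$ and
needs at least one edge to reach $S$, so the part from its last node in $S$
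onwards is a new link. Conversely, a new link either is an old one, or starts
in $S$ and can be extended back to $x$.

The edges not at $x$ are independent of those revealed. Hence
$F(\cA,\cB)=\pi\,\EE F_S(\cA',\cB)$, where $\cA'$ is obtained from $\cA$ by
replacing $x$ with copies of the nodes of $S$, of height $|x|+1$.
By~\eqref{refill},
\begin{equation}\label{step}
  0\ \le\ F(\cA,\cB)-\pi\,\EE F(\cA',\cB)\ \le\ d\,\EE\sum_{z\in S}1/N_z.
\end{equation}
The same holds with the roles of $\cA$ and $\cB$ exchanged.

\medskip\noindent
\emph{Iteration.} Start with $\cA=\{A\}$ and $\cB=\{B\}$, both at height $0$.
The original graph has two nodes fewer than this one, so
$\PP[D>d]=F_S(\cA,\cB)$, where $S$ consists of two pool nodes of types $k_1$
and $k_2$. By~\eqref{refill}, passing to $F(\cA,\cB)$ lowers this probability
by at most $d\{\eps_{k_1}(0)+\eps_{k_2}(0)\}$.

Now, for $i=1,\dots,d$ in turn, replace one at a time the terminals of height
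$i-1$ in $\cA$, and then those in $\cB$. The pool is full at every step, so the
terminals form the two independent branching processes, with height equal to
generation. The number of steps is bounded. Let $\Pi\le1$ be the product of the
factors $\pi$ collected so far. By~\eqref{step}, applied conditionally on the
past, each step lowers $\EE\{\Pi F(\cA,\cB)\}$ by an amount between $0$ and
$d\,\EE\sum_z1/N_z$, the sum being over the children born at that step. These
bounds add up to $d\sum_{t=1}^d\{\eps_{k_1}(t)+\eps_{k_2}(t)\}$.

When $x\in\cA(i-1)$ is replaced, $\cB=\cB(i-1)$ lies on the same side as $x$,
and so $\pi=1$. When $y\in\cB(i-1)$ is replaced, $\cA=\cA(i)$, and
$\pi=\prod_{x\in\cA(i)}(1-p_{xy})$, because $2i-1<2d$. Thus $\Pi=\Pi_d$ at the
end. All terminals then have height $d$, so there can be no link, and $F=1$.
\end{proof}

\section{Counting the generations}\label{counting}

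Since $\Pi_d$ is close to $\exp\{-\Lambda_d\}$, our next aim is to approximate
$\Lambda_d$ by a multiple of the product of the two martingale limits.

\subsection{Assumptions and notation}\label{notation}

Let $P:=(p_{kj})$, $N_X:=\mathrm{diag}(n_k)$ and $N_Y:=\mathrm{diag}(m_j)$. If
the ancestor is a vertex, the vertex counts $X(i):=(Z_k(2i))_{k\le K}$ form a
branching process with mean matrix $M_X:=PN_YP^TN_X$. We make the same
assumption as in~\cite{BR}.

\medskip\noindent
{\bf Assumption.} $M_X$ is irreducible and aperiodic, and its Perron root
$\tau$ exceeds~$1$.

\medskip
Let $\mu$ and $\nu$ be the positive left and right eigenvectors for $\tau$,
with $\|\mu\|_1=\mu^T\nu=1$. Let $\lambda_2$ be an eigenvalue of second largest
modulus, with $\lambda_2:=0$ if $K=1$. Write $W:=\lim_i\tau^{-i}X(i)^T\nu$, and
use superscripts $A$ and $B$ for the two processes of Section~\ref{graph}.
Following~\cite{BR}, set\footnote{In the last expression of equation (2.3) in
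the arXiv version of~\cite{BR}, $n_k$ is a misprint for $n_k/n$, as the
calculation of $L(d)$ in Section~6.1 there shows.}
\begin{gather*}
  \kappa:=\frac{\tau}{\tau-1}\sum_k\frac{\mu_k^2}{n_k/n},\qquad
  \gamma:=\max\{\tau,|\lambda_2|^2\},\qquad
  \tth_i:=(i+1)^{1/2}(\gamma/\tau^2)^{i/4},\\
  \err:=n^{-1/4}+m^{-1/4}.
\end{gather*}
We also write
\[
  \sigma:=\sqrt\tau,\qquad c:=\frac{\sigma}{\sigma-1},\qquad
  \beta^2:=\sum_b\frac1{N_b},\qquad
  Q:=\sum_k\frac n{n_k}+\sum_j\frac m{m_j}.
\]
Then $n_k\ge n/Q$, $m_j\ge m/Q$ and $\beta^2\le Q/\min\{m,n\}$. In particular,
\begin{equation}\label{beta}
  \beta n_k^{-1/2}\ \le\ Qn^{-1/2}\err^2,\qquad 1\le k\le K.
\end{equation}

We work with the rescaled counts $\xi_b(t):=N_b^{-1/2}Z_b(t)$, and with the
Euclidean norm and inner product on $\mathbf{R}^{K+J}$. Given the first $t$
generations, the mean of $\xi(t+1)$ is $H\xi(t)$, where
\[
  H:=\bigl(\sqrt{N_aN_b}\,p_{ab}\bigr)_{a,b}
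   =\begin{pmatrix}0&R\\R^T&0\end{pmatrix},\qquad R:=N_X^{1/2}PN_Y^{1/2}.
\]
Since $RR^T=N_X^{1/2}M_XN_X^{-1/2}$, the largest singular value of $R$ is
$\sigma=\|H\|$, and the others are at most $|\lambda_2|^{1/2}$. The unit
singular vectors for $\sigma$ are
\[
  v^X:=s^{-1}N_X^{-1/2}\mu\quad\text{and}\quad v^Y:=\sigma^{-1}R^Tv^X,
  \qquad\text{where}\quad s^2:=\sum_k\mu_k^2/n_k.
\]
Extend both by zeros to $\mathbf{R}^{K+J}$, and put $v:=v^X+v^Y$. Let $v(t)$ be
whichever of $v^X$ and $v^Y$ is on the side of generation $t$. Then
$Hv(t)=\sigma v(t+1)$. For any vector $f$ supported on the side of generation
$r$, the singular value decomposition gives
\begin{equation}\label{svd}
  \|H^lf-\sigma^l\ip{f}{v(r)}v(r+l)\|^2\ \le\ |\lambda_2|^l\|f\|^2,
  \qquad l\ge0,
\end{equation}
with $0^0:=1$.

\subsection{Means and fluctuations}

The non-negative martingale $\sigma^{-t}\ip{\xi(t)}{v(t)}$ has an almost sure
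limit $w$. Write $\zeta(t):=\xi(t)-\sigma^twv(t)$.

\begin{lemma}\label{growth}
For every type $a$ and every $t\ge0$,
\begin{itemize}
\item[(i)] $\eps_a(t)\le\beta N_a^{-1/2}\sigma^t$;
\item[(ii)] $\EE_aw=v_aN_a^{-1/2}$ and $\EE_aw^2\le c\beta N_a^{-1/2}$;
\item[(iii)] $\EE_a\|\zeta(t)\|^2\le c\beta N_a^{-1/2}(t+1)\gamma^{t/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\eps_a(t)=\sum_bN_b^{-1/2}(H^t\xi(0))_b$ and $\|\xi(0)\|=N_a^{-1/2}$,
so (i) follows from the Cauchy--Schwarz inequality.

Put $\eta(0):=\xi(0)$ and $\eta(r):=\xi(r)-H\xi(r-1)$ for $r\ge1$. These are
martingale differences. Given the past, $Z_b(r)$ is a sum of independent
indicators, and so its variance is at most its mean. Hence
$\EE_a\|\eta(r)\|^2\le\eps_a(r)$, which is also true for $r=0$. Now
\[
  \xi(t)=\sum_{r\le t}H^{t-r}\eta(r),\qquad
  w=\sum_{r\ge0}\sigma^{-r}\ip{\eta(r)}{v(r)}.
\]
The second series has orthogonal terms, and
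$\sum_r\tau^{-r}\eps_a(r)\le c\beta N_a^{-1/2}$ by~(i). It thus converges in
$L^2$, and (ii) follows. Subtracting $\sigma^twv(t)$ from the first sum term by
term, and using orthogonality and~\eqref{svd}, we obtain
\begin{align*}
  \EE_a\|\zeta(t)\|^2
  &\le\sum_{r\le t}|\lambda_2|^{t-r}\eps_a(r)+\sum_{r>t}\tau^{t-r}\eps_a(r)\\
  &\le\beta N_a^{-1/2}\Bigl\{(t+1)\gamma^{t/2}+\frac{\sigma^t}{\sigma-1}\Bigr\},
\end{align*}
because $\max\{|\lambda_2|,\sigma\}=\gamma^{1/2}$. This gives (iii).
\end{proof}

\begin{corollary}\label{hazard}
For every $d\ge1$, we have $\EE\Lambda_d\le cQ\tau^d/n$, and
\[
  \EE\bigl|\Lambda_d-\kappa n^{-1}\tau^dW^AW^B\bigr|
  \ \le\ cQ/n+C_2\,n^{1/4}\err\,\tth_d\,\tau^d/n,
\]
where $C_2:=c^{3/2}Q(\sigma+\sqrt{K+J})$.
\end{corollary}

\begin{proof}
The vector $N_X^{-1}\mu$ is a right eigenvector of $M_X$ for $\tau$, so
$\nu=s^{-2}N_X^{-1}\mu$. Hence $w=sW$ when the ancestor is a vertex. The two
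quantities to be compared are therefore
\[
  \Lambda_d=\sum_{i=1}^d\ip{\xi^A(i)}{H\xi^B(i-1)},\qquad
  \kappa n^{-1}\tau^dW^AW^B=\sum_{i=-\infty}^d\tau^iw^Aw^B.
\]
Both $\|\xi(0)\|$ and $\EE w$ are at most $(Q/n)^{1/2}$, for either process. By
independence, the $i$-th term in each sum has mean at most $Q\tau^i/n$. Since
$\tau/(\tau-1)\le c$, this bounds $\EE\Lambda_d$ as stated, and shows that the
terms with $i\le0$ contribute at most $cQ/n$.

For $1\le i\le d$, the difference between the $i$-th terms is
\begin{equation}\label{difference}
  \ip{\zeta^A(i)}{H\xi^B(i-1)}+\sigma^{i+1}w^A\ip{v(i-1)}{\zeta^B(i-1)}.
\end{equation}
By Lemma~\ref{growth}\,(iii) and~\eqref{beta}, for either process and all
$t\le d$,
\[
  \EE\|\zeta(t)\|\ \le\ \Delta:=(cQ)^{1/2}n^{-1/4}\err\,\sigma^d\tth_d.
\]
Also, because $H\xi^B(i-1)$ has non-negative entries,
\[
  \EE\|H\xi^B(i-1)\|\ \le\ \|H^i\xi^B(0)\|_1
  \ \le\ \sqrt{K+J}\,(Q/n)^{1/2}\sigma^i.
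\]
By independence again, the mean modulus of~\eqref{difference} is at most
$(\sqrt{K+J}+\sigma)(Q/n)^{1/2}\sigma^i\Delta$. Now add over $i$, using
$\sum_{i\le d}\sigma^i\le c\sigma^d$.
\end{proof}

\subsection{Late extinction}

The next lemma is needed only for $\PP[D=\infty]$. It is a quantitative form of
the fact that a supercritical process conditioned to die out is subcritical,
for which see~\cite{JL}. We prove it directly, so as to have constants that do
not depend on $m/n$. Let $v_*$ be the smallest non-zero entry of $v$, and put
$h_*:=v_*^2/(c\sqrt Q)<1$.

\begin{lemma}\label{late}
For $1\le k\le K$ and $t\ge1$,
\[
  \PP_k[w=0,\ Z(t)\ne0]\ \le\ 2h_*^{-1}\exp\{-h_*t/8\}.
\]
\end{lemma}

\begin{proof}
A type with $v_a=0$ is an object type that is never born, and we ignore such
types. Put $h_a:=\PP_a[w>0]$ and $g_a(t):=\PP_a[w=0,\ Z(t)\ne0]$. Choose a side
with $\min\{m,n\}$ nodes, and call it small. For a type $a$ on the small side,
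$\beta^2N_a\le Q$, and so, by Lemma~\ref{growth}\,(ii),
\[
  h_a\ \ge\ (\EE_aw)^2/\EE_aw^2\ \ge\ h_*.
\]

For any type $a$, list the potential children $x$ of the ancestor, $N_b$ of
each type $b$. Put $\pi_x:=p_{ax}h_x$ and $\rho_x:=\prod_{y\ne x}(1-\pi_y)$.
The ancestor has $w>0$ exactly when one of its children does, so
$1-h_a=(1-\pi_x)\rho_x$. Since $N_x\ge2$, the product $\rho_x$ has a factor
equal to $1-\pi_x$, and hence $\rho_x^2\le1-h_a$. By the inequality of the
arithmetic and geometric means,
\begin{align*}
  \sum_x\pi_x\rho_x
  &\le(1-h_a)^{1/4}\sum_x\frac{\pi_x}2
     \Bigl\{\prod_{y<x}(1-\pi_y)+\prod_{y>x}(1-\pi_y)\Bigr\}\\
  &=(1-h_a)^{1/4}h_a.
\end{align*}
A union bound over the child whose line survives gives
$g_a(t+1)\le\sum_xp_{ax}g_x(t)\rho_x$. Thus, if $g_b(t)\le Lh_b$ for all $b$ on
one side, then $g_a(t+1)\le L(1-h_a)^{1/4}h_a$ for all $a$ on the other.

On the small side, $g_a(0)\le h_a/h_*$, and each return to that side gains a
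factor $(1-h_*)^{1/4}$. Since $g_a(t)$ is non-increasing in $t$, it follows that
$g_a(t)\le h_*^{-1}(1-h_*)^{l/4}$ for every type $a$ whenever $t\ge2l+1$. Take
$l=\lfloor(t-1)/2\rfloor\ge t/2-1$.
\end{proof}

\section{Approximating the distance}\label{distances}

\subsection{Finite distances}

Let $i_0:=\lfloor\log n/\log\tau\rfloor$ and $\varphi(n):=\tau^{i_0}/n$, so that
$\tau^{-1}<\varphi(n)\le1$. With $C_2$ as in Corollary~\ref{hazard}, set
$C_1:=4cQ$ and $C_3:=6C_1/\log\tau+2C_2$, and define
\[
  \delta(y,m,n):=C_3\bigl\{(y^{3/2}+1)(n^{1/4}\err^2\wedge1)
     +(y+1)n^{1/4}\err\,\tth_{i_0}\bigr\}.
\]
The second assertion below is Theorem~6.2 of~\cite{BR}, with $C_3$ as the
constant $c_{25}$.

\begin{theorem}\label{main}
For every $d\ge1$,
\begin{multline}\label{alld}
  \bigl|\PP[D>d]-\EE\exp\{-\kappa n^{-1}\tau^dW^AW^B\}\bigr|\\
  \le\ C_1d\,\err^2(\tau^d/n)^{1/2}+C_2\,n^{1/4}\err\,\tth_d\,\tau^d/n.
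\end{multline}
In particular, for every integer $u$ with $|u|<i_0/2$,
\begin{equation}\label{BRform}
  \bigl|\PP[D-i_0>u]-\EE\exp\{-W^AW^B\kappa\tau^u\varphi(n)\}\bigr|
  \ \le\ \delta(\tau^u,m,n).
\end{equation}
\end{theorem}

\begin{proof}
Write $\chi:=cQd\,\err^2(\tau^d/n)^{1/2}$. Proposition~\ref{replace},
Lemma~\ref{growth}\,(i) and~\eqref{beta} give
\[
  |\PP[D>d]-\EE\Pi_d|\ \le\ 2\chi.
\]
Next, $(1-p^2)e^{-p}\le1-p\le e^{-p}$ for $0\le p\le1$. With
$p^*:=\max_{k,j}p_{kj}$, it follows from~\eqref{PiLambda} that
\[
  0\ \le\ e^{-\Lambda_d}-\Pi_d\ \le\ p^*\Lambda_de^{-\Lambda_d}\ \le\ p^*.
\]
No entry of $H$ exceeds $\sigma$, so $p^*\le\sigma Q/\sqrt{mn}\le\chi$.
Finally, apply Corollary~\ref{hazard}, noting that $cQ/n\le\chi$ and that
$|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$. This proves~\eqref{alld}.

For~\eqref{BRform}, we may assume that $n^{1/4}\err^2\le1$, since otherwise
$\delta\ge1$. Take $d=i_0+u$ in~\eqref{alld}, so that $1\le d\le3i_0/2$ and
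$\tau^d/n\le\tau^u$. In the first term, use $\tau^{u/2}\le\tau^{3u/2}+1$, and
$d\le6n^{1/4}/\log\tau$, which follows from $\log n\le4n^{1/4}$. In the second,
use
\[
  \tau^u\tth_d\ \le\ 2\tth_{i_0}(\gamma\tau^2)^{u/4}
  \ \le\ 2\tth_{i_0}(\tau^u+1),
\]
which holds because $1<\gamma\tau^2\le\tau^4$.
\end{proof}

\subsection{The Gumbel mixture and its defect}

Let $\Gamma$ be independent of $W^A$ and $W^B$, with
$\PP[\Gamma\le x]=\exp\{-e^{-x}\}$, and define
\[
  U'\ :=\ -\frac{\Gamma+\log W^A+\log W^B+\log\kappa}{\log\tau},
\]
with $U'=\infty$ when $W^AW^B=0$. Then
$\PP[U'>x]=\EE\exp\{-\kappa\tau^xW^AW^B\}$. Put
\[
  \tau_1:=\min\{\sigma,\exp(h_*/16)\}>1,\qquad C_4:=cQ+3/h_*.
\]
The following is Corollary~6.4 of~\cite{BR}, with explicit values for the
constants $\tau_1$ and $c_{26}$ whose existence is asserted there.

\begin{corollary}\label{gumbel}
For every integer $u$ with $|u|<i_0/2$,
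\[
  \bigl|\PP[D\le i_0+u]-\PP[U'\le u+\log\varphi(n)/\log\tau]\bigr|
  \ \le\ \delta(\tau^u,m,n).
\]
Furthermore, for $0<\alpha<(i_0-2)/(2i_0)$,
\begin{multline*}
  \bigl|\PP[D=\infty]-\PP[U'=\infty]\bigr|\ \le\ \delta(n^\alpha,m,n)+n^{-1}\\
  +\PP[0<W^AW^B\le\tau^2\kappa^{-1}n^{-\alpha}\log n]+2C_4\tau_1^{-i_0}.
\end{multline*}
\end{corollary}

\begin{proof}
The first inequality restates~\eqref{BRform}. To bound $\PP[D=\infty]$ from
above, we argue as in~\cite{BR}. Take
$u:=\lfloor\alpha\log n/\log\tau\rfloor$. Then $0\le u\le\alpha(i_0+1)<i_0/2$,
$\tau^u\le n^\alpha$ and $\tau^u\varphi(n)\ge n^\alpha/\tau^2$, so
that~\eqref{BRform} gives
\[
  \PP[D=\infty]\ \le\ \EE\exp\{-\kappa\tau^{-2}n^\alpha W^AW^B\}
     +\delta(n^\alpha,m,n).
\]
The exponential is at most $1$, and is at most $n^{-1}$ if
$W^AW^B>\tau^2\kappa^{-1}n^{-\alpha}\log n$. Since
$\PP[U'=\infty]=\PP[W^AW^B=0]$, this yields the required upper bound.

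For the lower bound, let $r:=\lfloor i_0/2\rfloor\ge1$, and let $E$ be the
event that $\cA(r)$ or $\cB(r)$ is empty. On $E$, we have
$\Pi_d=\Pi_r\ge1-\Lambda_r$ for all $d\ge r$. Let $d\to\infty$ in the left hand
inequality of Proposition~\ref{replace}, and use Lemma~\ref{late} and
Corollary~\ref{hazard}, to obtain
\begin{align*}
  \PP[D=\infty]\ &\ge\ \PP[E]-\EE\Lambda_r\\
  &\ge\ \PP[W^AW^B=0]-4h_*^{-1}\exp\{-h_*r/8\}-cQ\tau^r/n.
\end{align*}
Since $r\ge(i_0-1)/2$ and $\tau^r/n\le\sigma^{-i_0}$, the two terms subtracted
add up to at most $2C_4\tau_1^{-i_0}$.
\end{proof}

\subsection{Asymptotic behaviour}

Because $K+J\le Q$, the constants in Theorem~\ref{main} can be bounded in terms
of $\tau$ and $Q$ alone. The constants $\tau_1$ and $C_4$, which we have not
tried to optimize, also involve $v_*$. In the standard asymptotics
of~\cite{BR}, $\sqrt{mn}\,P$ is a fixed matrix, the proportions $n_k/n$ and
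$m_j/m$ have positive limits, and the limit of $M_X$ satisfies the Assumption.
Then $R$ converges, and $\tau$, $Q$ and $v_*$ have limits with $\tau>1$,
$Q<\infty$ and $v_*>0$. All the constants therefore stay bounded, and $\tau_1$
stays bounded away from~$1$, however $m/n$ behaves.

If $m/n$ is bounded below and $u$ is fixed, the first term in~\eqref{alld} is
of order $n^{-1/2}\log n$, whereas the first term of $\delta$ is of order
$n^{-1/4}$. The overall rate is still determined by $\tth_{i_0}$, as
in~\cite{BR}.

\end{document}
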